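\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\join}[1]{\langle #1\rangle}

\title{A short proof of rapid mixing for flips of non-crossing spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that random edge flips on the non-crossing spanning trees of $n+1$ points in convex position mix in $O(n^{11/2})$ steps, which implies the $O(n^8\log n)$ bound of Anand, Feng, Freifeld, Guo, Jerrum and Wang.
The proof shrinks one random tree while growing another, and carries edges between the two by contracting an edge and splitting a point.
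\end{abstract}
\maketitle

\section{Introduction}

A spanning tree on a planar point set is a \emph{non-crossing spanning tree} (NCST) if its edges, drawn as segments, meet only at common endpoints.
Two NCSTs differ by a \emph{flip} if they share all but one of their edges.
Avis and Fukuda \cite{AF96} showed that linearly many flips suffice to connect any two NCSTs.
For $n+1$ points in convex position, the largest flip distance is at least $11n/7-o(n)$ \cite{BDK26} and at most $5n/3$ \cite{BKUV25}.

Performing flips at random gives the \emph{flip chain}.
One step deletes a uniformly random edge and replaces the tree with a uniformly random NCST containing the remaining edges.
Anand, Feng, Freifeld, Guo, Jerrum and Wang \cite{AFF25} proved that in convex position this chain has mixing time $O(n^8\log n)$.
To our knowledge, theirs is the only previous proof of a polynomial bound.
We give a simpler proof, which also lowers the exponent.

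\begin{theorem}\label{thm:main}
The flip chain over the non-crossing spanning trees of $n+1$ points in convex position has spectral gap $\Omega(n^{-9/2})$ and mixing time $O(n^{11/2})$.
In particular, its mixing time is $O(n^8\log n)$.
\end{theorem}

We quote only three textbook results: the spectral bound on the mixing time, the formula for Fuss-Catalan numbers, and Stirling's formula.

\subsection{Technical overview}

The proof in \cite{AFF25} translates trees into $2$-Dyck paths, adapts Wilson's coupling \cite{Wil04} to a chain on those paths, and compares the two chains.
A single move on paths can shift a whole subtree.
The bulk of that proof classifies such moves, simulates the shifts by a recursive procedure, and inverts the recursion level by level to bound the congestion.

We stay with trees throughout, and none of these steps is needed.
Call $T$ an \emph{expansion} of $R$ if contracting an edge between two consecutive points of $T$ gives $R$.
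The argument has three parts.
\begin{enumerate}
\item A uniform tree can be grown from a single point by expansions, so that it is uniform at every size (Lemma~\ref{lem:growth}).
\item When the expansions of $R$ are listed from left to right, consecutive ones differ by a flip (Lemma~\ref{lem:walk} and Figure~\ref{fig:walk}).
From any one of these flips, a single contraction recovers $R$.
\item Hence we can contract an edge in one place and expand in another at little cost.
We use this $n$ times, to dismantle one random tree while growing an independent one beside it.
Halfway through, or at any other stage, we see a pair of independent uniform trees, so no state is used too often (Lemma~\ref{lem:congestion}).
\end{enumerate}
The inverse spectral gap is bounded by a product of four factors: $n$ for the number of stages, $O(n)$ for the flips in a stage, $O(n^{3/2})$ for the congestion, and $O(n)$ for selecting the edge to flip.
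The $O(n^2)$ possible replacements for that edge cost nothing, because we use at most four of them (Lemma~\ref{lem:dirichlet}).

\subsection{Related work}

Canonical paths \cite{JS89} that shrink one Catalan object while growing another were used by Bravyi, Caha, Movassagh, Nagaj and Shor \cite{BCM12} for Dyck paths, and then by Movassagh and Shor \cite{MS16}.
The argument closest to ours is that of Caraceni and Stauffer \cite{CS20}, who combine such paths with exactly uniform growth to analyse a chain that slides leaves around a plane tree.
Our overall plan is taken from these works.
Lemma~\ref{lem:growth} is essentially the ternary case of a theorem of Luczak and Winkler \cite{LW04}, and we include a short proof of it.
What we add is the observation that contraction and splitting make this plan work directly for NCSTs, together with the resulting estimates.
The walk of Lemma~\ref{lem:walk} plays the role of the sliding leaf in \cite{CS20} and of the shift sequences in \cite{AFF25}.

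For flips of triangulations of a convex polygon, McShine and Tetali \cite{MT97} used a comparison with Dyck paths.
Better bounds for that chain have since been obtained by constructing flows \cite{EF23,AFST26}.

\subsection{Open problems}

Two questions raised in \cite{AFF25} remain.
One is the true order of the mixing time, and we do not expect the exponent $11/2$ to be optimal.
The other is whether the chain mixes rapidly for points in general position, where neither our contractions nor our counting formulas are available.

\section{Markov chain preliminaries}

Let $P$ be a symmetric transition matrix on a finite set $\Omega$, so that the uniform distribution $\pi$ is stationary.
The \emph{mixing time} $t_{\mathrm{mix}}(P)$ is the least $t$ such that, for every $x\in\Omega$, the total variation distance between $P^t(x,\cdot)$ and $\pi$ is at most $1/4$.
The \emph{Dirichlet form} and the \emph{spectral gap} are
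\[
\Dir(f,f):=\frac{1}{2|\Omega|}\sum_{x,y\in\Omega}P(x,y)\bigl(f(x)-f(y)\bigr)^2,
\qquad
\lambda(P):=\inf_f\frac{\Dir(f,f)}{\Var_\pi(f)},
\]
where the infimum is over non-constant $f:\Omega\to\mathbb{R}$.
If $\lambda(P)>0$, then $P$ is irreducible.
If in addition $P$ is positive semidefinite, then \cite[Theorem 12.4]{LP17} gives
\begin{equation}\label{eq:mixing}
t_{\mathrm{mix}}(P)\le\left\lceil\frac{\log(4|\Omega|)}{\lambda(P)}\right\rceil.
\end{equation}

\section{Fuss-Catalan numbers and non-crossing trees}

Label the points $0,1,\dots,n$ in cyclic order, and write $uw$ for the edge $\{u,w\}$.
Two edges cross exactly when they can be written as $ab$ and $cd$ with $a<c<b<d$.
We may therefore picture the points on a line and the edges as arcs above it.
From now on a \emph{tree} is an NCST, and $\Omega_n$ is the set of trees on $\{0,\dots,n\}$.
Let $C_n:=|\Omega_n|$, and let $\bullet$ be the one-point tree.

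\subsection{Decomposition and counting}

Given three trees $T_1,T_2,T_3$, place them on intervals $[0,s]$, $[s+1,t]$ and $[t,n]$ of the appropriate lengths, and add the edge $\{0,t\}$.
The result is a tree, which we denote by $\join{T_1,T_2,T_3}$.
The following decomposition is classical (see \cite{Noy98}).

\begin{fact}\label{fact:decompose}
Every tree with at least one edge equals $\join{T_1,T_2,T_3}$ for exactly one triple of trees.
\end{fact}

\begin{proof}
We must take $t$ to be the largest neighbour of $0$.
No edge joins $[0,t-1]$ to $[t+1,n]$, so both $[0,t]$ and $[t,n]$ induce trees.
Deleting $\{0,t\}$ splits the first of these into the component of $0$ and the component of $t$.
If $0<x<y<t$ with $y$ in the former and $x$ in the latter, then the paths from $0$ to $y$ and from $x$ to $t$ would cross.
Thus the components are $[0,s]$ and $[s+1,t]$ for a unique $s$.
\end{proof}

Let $c_r(n)$ be the number of $r$-tuples of trees having $n$ edges in total.
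Then $c_1(n)=C_n$, and $c_3(n)=C_{n+1}$ by Fact~\ref{fact:decompose}.
So $G(x)=\sum_n C_nx^n$ satisfies $G=1+xG^3$, and the standard formula for the powers of this series \cite[Section 5.4]{GKP94} reads
\begin{equation}\label{eq:count}
c_r(n)=[x^n]\,G(x)^r=\frac{r}{3n+r}\binom{3n+r}{n}.
\end{equation}
By Stirling's formula, uniformly over $n\ge0$,
\begin{equation}\label{eq:stirling}
C_n=\Theta\bigl((27/4)^n(n+1)^{-3/2}\bigr).
\end{equation}

\subsection{Expansions}

\begin{definition}[expansion]
An edge of the form $\{v,v+1\}$ is \emph{short}.
To \emph{contract} it, delete it, merge its endpoints, and relabel the points in order.
A tree $T\in\Omega_n$ is an \emph{expansion} of $R\in\Omega_{n-1}$ if contracting some short edge of $T$ gives $R$.
An expansion of a tuple of trees is obtained by replacing one entry with an expansion of that entry.
\end{definition}

A short edge of $T_i$ is also short in $\join{T_1,T_2,T_3}$.
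Contracting it sends the first and last points of $T_i$ to the first and last points of the contracted tree.
This gives the next fact.

\begin{fact}\label{fact:compatible}
If $(T_1',T_2',T_3')$ is an expansion of $(T_1,T_2,T_3)$, then $\join{T_1',T_2',T_3'}$ is an expansion of $\join{T_1,T_2,T_3}$.
\end{fact}

\section{Growth of a uniform tree}

\begin{lemma}[cf.\ \cite{LW04}]\label{lem:growth}
There is a random sequence $X_0,X_1,X_2,\dots$ such that, for every $n$, the tree $X_n$ is uniform in $\Omega_n$ and $X_{n+1}$ is an expansion of $X_n$.
\end{lemma}

\begin{proof}
Order the pairs $(n,r)$ with $n\ge0$ and $r\in\{1,2,3\}$ lexicographically, and put $\rho(n,r):=c_r(n+1)/c_r(n)$.
By \eqref{eq:count}, the ratio
\[
\frac{c_{r+1}(n)}{c_r(n)}=\frac{r+1}{r}\cdot\frac{3n+r}{2n+r+1}
\]
increases with $n$.
Hence $\rho(n,1)\le\rho(n,2)\le\rho(n,3)=\rho(n+1,1)$, so $\rho$ is non-decreasing in our order.

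We prove the following by induction on $(n,r)$:
\emph{uniform $r$-tuples of trees $U$ and $U'$, with $n$ and $n+1$ edges in total respectively, can be coupled so that $U'$ is an expansion of $U$.}
The lemma follows by drawing each $X_{n+1}$ given $X_n$ according to the coupling for $(n,1)$.

The case $(0,1)$ is trivial.
For $n\ge1$, the case $(n,1)$ follows from the case $(n-1,3)$ by Facts~\ref{fact:decompose} and~\ref{fact:compatible}.
Now let $r\ge2$, and let $I$ and $I'$ be the numbers of edges in the first entries of $U$ and $U'$.
We have $\Pr[I=i]=c_1(i)\,c_{r-1}(n-i)/c_r(n)$, and likewise for $I'$ with $n+1$ in place of $n$.
For $0\le i\le n$, the monotonicity of $\rho$ gives
\[
\frac{\Pr[I'=i]}{\Pr[I=i]}=\frac{\rho(n-i,r-1)}{\rho(n,r)}\le1,
\qquad
\frac{\Pr[I'=i+1]}{\Pr[I=i]}=\frac{\rho(i,1)}{\rho(n,r)}\le1.
\]
Using the first inequality for $i\le t$ and the second for $i>t$, we get
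\[
\Pr[I'\le t]\le\Pr[I\le t]\le\Pr[I'\le t+1]\qquad\text{for all }t.
\]
Generate $I$ and $I'$ by applying their inverse distribution functions to the same uniform number in $(0,1)$.
Then $I'\in\{I,I+1\}$.

In a uniform tuple, given the size of the first entry, that entry and the remaining $(r-1)$-tuple are independent and uniform.
If $I'=I$, give $U$ and $U'$ the same uniform first entry, and independently couple the remaining entries by the case $(n-I,r-1)$.
If $I'=I+1$, give them the same uniform remaining entries, and independently couple the first entries by the case $(I,1)$.
Both cases precede $(n,r)$, and in both $U'$ is an expansion of $U$.
\end{proof}

\section{Expansions versus flip moves}

Fix $n\ge2$.
Throughout this section, $F$ ranges over the forests obtained by deleting one edge from a tree in $\Omega_n$, and $K_F$ is the set of trees in $\Omega_n$ that contain $F$.
The transition matrix of the flip chain is
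\begin{equation}\label{eq:chain}
P(S,T)=\frac1n\sum_{F:\;S,T\in K_F}\frac{1}{|K_F|}.
\end{equation}
It is a non-negative combination of the matrices $\mathbf{1}_{K_F}\mathbf{1}_{K_F}^{\top}$, so it is symmetric and positive semidefinite.

\subsection{Connect the expansions via flip moves}

\begin{definition}[small flip]
A pair $\{S,T\}$ of distinct trees in $\Omega_n$ is a \emph{small flip} if $T$ is obtained from $S$ by replacing an edge $uw$ with an edge $uw'$, where no integer other than $u$ lies strictly between $w$ and $w'$.
\end{definition}

\begin{lemma}\label{lem:walk}
For each $R\in\Omega_{n-1}$ there is a walk $\Gamma_R$ of $3n-3$ small flips that visits every expansion of $R$.
No small flip is used twice, whether by one walk or by two different walks.
\end{lemma}

\begin{figure}[ht]
\centering
\newcommand{\smalltree}[4]{
\begin{scope}[shift={(2.2*#1,0)}]
\foreach \p/\q in {#3} {\draw[thick] (0.5*\p,0) to[bend left=75] (0.5*\q,0);}
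\draw[ultra thick,red] (0.5*#2,0) to[bend left=75] (0.5*#2+0.5,0);
\foreach \x in {0,...,3} {\fill (0.5*\x,0) circle (1.6pt);}
\node at (0.75,-0.5) {$R_{#4}$};
\end{scope}}
\begin{tikzpicture}
\smalltree{0}{0}{1/2,2/3}{0,0}
\smalltree{1}{0}{0/2,2/3}{0,1}
\smalltree{2}{1}{0/2,2/3}{1,0}
\smalltree{3}{1}{0/1,2/3}{1,1}
\smalltree{4}{1}{0/1,1/3}{1,2}
\smalltree{5}{2}{0/1,1/3}{2,0}
\smalltree{6}{2}{0/1,1/2}{2,1}
\end{tikzpicture}
\caption{The walk $\Gamma_R$ when $R$ has edges $\{0,1\}$ and $\{1,2\}$.
In each tree, contracting the thick red edge gives $R$.
A tree may be repeated, but a flip is not.}
\label{fig:walk}
\end{figure}

\begin{proof}
Let $v$ be a point of $R$, of degree $d_v$.
List its neighbours as $u_1,\dots,u_{d_v}$ in the order in which they occur in $v-1,\dots,0,n-1,\dots,v+1$.
To undo a contraction at $v$, we split $v$ into two points $v$ and $v+1$ joined by an edge, and attach each $u_i$ to one of the two.
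(The later points are relabelled, but we keep the names $u_i$.)
The result is connected and acyclic.
Since $R$ is non-crossing, a crossing can only involve edges $\{u_i,v\}$ and $\{u_h,v+1\}$, and these cross exactly when $h<i$.
So the result is non-crossing exactly when the points attached to $v$ are $u_1,\dots,u_j$ for some $0\le j\le d_v$.
Call this tree $R_{v,j}$.

Let $\Gamma_R$ list the trees $R_{v,j}$ in lexicographic order of $(v,j)$.
The list contains every expansion of $R$ and has $\sum_v(d_v+1)=3n-2$ terms.
Its steps are of two kinds, and both are small flips.
\begin{itemize}
\item[(a)] From $R_{v,j-1}$ to $R_{v,j}$, the edge $\{u_j,v+1\}$ is replaced with $\{u_j,v\}$.
\item[(b)] From $R_{v,d_v}$ to $R_{v+1,0}$, the edge $\{v+1,v\}$ is replaced with $\{v+1,v+2\}$.
Indeed, in both trees $v+1$ is a leaf and the other points carry a copy of $R$.
\end{itemize}

Finally, suppose that $\{S,T\}$ is a step of some walk.
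Write the two exchanged edges as $uw$ and $uw'$ with $w<w'$, and name the trees so that $uw\in S$.
The step is of kind (a) if $w'=w+1$, and of kind (b) if $w'=w+2$.
In either case $v=w$ and $S=R_{v,j}$, where $j=d_v$ for kind (b).
Thus $R$ is obtained from $S$ by contracting $\{v,v+1\}$, and $j+1$ is the degree of $v$ in $S$.
So $\{S,T\}$ determines both the walk and its position in that walk.
\end{proof}

Fix a function $f:\Omega_n\to\mathbb{R}$.
For $R\in\Omega_{n-1}$, define
\[
\Delta(R):=\max\bigl\{|f(S)-f(T)|:\ S\text{ and }T\text{ are expansions of }R\bigr\}.
\]

\begin{lemma}\label{lem:dirichlet}
$\sum_{R\in\Omega_{n-1}}\Delta(R)^2\le 24\,n^2\,C_n\,\Dir(f,f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:walk} and the Cauchy--Schwarz inequality along each walk,
\[
\sum_R\Delta(R)^2\le3n\sum_{\{S,T\}\text{ small}}\bigl(f(S)-f(T)\bigr)^2.
\]
Let $m_F$ be the average of $f$ over $K_F$.
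For a small flip $\{S,T\}$ with $F=S\cap T$, we have
\[
\bigl(f(S)-f(T)\bigr)^2\le2\bigl(f(S)-m_F\bigr)^2+2\bigl(f(T)-m_F\bigr)^2.
\]
A given pair $(F,S)$ arises from at most four small flips, since $T$ is determined by which endpoint of the edge in $S\setminus F$ moves, and in which direction.
Therefore
\[
\sum_R\Delta(R)^2
\le24n\sum_F\sum_{S\in K_F}\bigl(f(S)-m_F\bigr)^2
=24n\sum_F\frac{1}{2|K_F|}\sum_{S,T\in K_F}\bigl(f(S)-f(T)\bigr)^2.
\]
By \eqref{eq:chain}, the last sum over $F$ equals $nC_n\Dir(f,f)$.
\end{proof}

\subsection{Path construction}

Let $(X_i)$ and $(Y_i)$ be independent copies of the sequence in Lemma~\ref{lem:growth}.
We run the first backwards and the second forwards.
Define $Z_0,\dots,Z_n\in\Omega_n$ and $R_0,\dots,R_{n-1}\in\Omega_{n-1}$ by
\begin{align*}
Z_0&:=X_n, & Z_k&:=\join{Y_{k-1},\bullet,X_{n-k}} && (1\le k\le n),\\
R_0&:=X_{n-1}, & R_k&:=\join{Y_{k-1},\bullet,X_{n-k-1}} && (1\le k\le n-1).
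\end{align*}

\begin{lemma}\label{lem:variance}
$\Var_\pi(f)\le n\sum_{k=0}^{n-1}\Ex\bigl[\Delta(R_k)^2\bigr]$.
\end{lemma}

\begin{proof}
Both $Z_k$ and $Z_{k+1}$ are expansions of $R_k$.
For $k\ge1$ this is Fact~\ref{fact:compatible}.
For $k=0$, the tree $X_n$ is an expansion of $X_{n-1}$, and contracting $\{0,1\}$ in $Z_1=\join{\bullet,\bullet,X_{n-1}}$ also gives $X_{n-1}$.
Hence $|f(Z_0)-f(Z_n)|\le\sum_k\Delta(R_k)$.

The tree $Z_0$ is uniform in $\Omega_n$, and $Z_n=\join{Y_{n-1},\bullet,\bullet}$ is independent of it.
By independence and the Cauchy--Schwarz inequality,
\[
\Var_\pi(f)\le\Var\bigl(f(Z_0)-f(Z_n)\bigr)\le\Ex\Bigl[\bigl(f(Z_0)-f(Z_n)\bigr)^2\Bigr]\le n\sum_{k=0}^{n-1}\Ex\bigl[\Delta(R_k)^2\bigr].\qedhere
\]
\end{proof}

\subsection{Bound the congestion}

\begin{lemma}\label{lem:congestion}
Uniformly over $R\in\Omega_{n-1}$, we have $\sum_{k=0}^{n-1}\Pr[R_k=R]=O(n^{3/2})/C_n$.
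\end{lemma}

\begin{proof}
The term $k=0$ is $1/C_{n-1}=O(1)/C_n$.
By Fact~\ref{fact:decompose}, $R=\join{T_1,T_2,T_3}$ for a unique triple.
For $k\ge1$, the event $R_k=R$ requires $Y_{k-1}=T_1$ and $X_{n-k-1}=T_3$.
The size of $T_1$ leaves at most one possible $k$.
For this $k$, independence and \eqref{eq:stirling} give
\[
\Pr[R_k=R]\le\frac{1}{C_{k-1}C_{n-k-1}}
=O\left(\frac{k^{3/2}(n-k)^{3/2}}{n^{3/2}}\right)\frac{1}{C_n}
=\frac{O(n^{3/2})}{C_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $f:\Omega_n\to\mathbb{R}$, Lemmas~\ref{lem:variance}, \ref{lem:congestion} and~\ref{lem:dirichlet} give, in this order,
\[
\Var_\pi(f)
\le n\sum_{R\in\Omega_{n-1}}\Delta(R)^2\sum_{k=0}^{n-1}\Pr[R_k=R]
\le\frac{O(n^{5/2})}{C_n}\sum_{R\in\Omega_{n-1}}\Delta(R)^2
\le O(n^{9/2})\,\Dir(f,f).
\]
Thus $\lambda(P)=\Omega(n^{-9/2})$.
Since $P$ is positive semidefinite and $\log C_n=O(n)$, inequality \eqref{eq:mixing} yields $t_{\mathrm{mix}}(P)=O(n^{11/2})$.
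\end{proof}

\end{document}
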